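\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,times,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wid}{\mathsf w}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ddt}{\tfrac{\mathrm D}{\mathrm dt}}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Sharp estimates for orthogonal chords in $m$-disks]
{Sharp estimates for orthogonal geodesic chords\\ in $m$--dimensional disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\Om,g)$ be a Riemannian disk of dimension $m\ge2$ with strongly concave
boundary. Giamb\`o, Giannoni and Piccione stated that $\Om$ has at least two
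orthogonal geodesic chords, and conjectured that it has at least $m$. We prove
that the optimal bound is zero: in every dimension there is an open set of
strongly concave metrics with no such chord. We then show that $m$ chords do
exist, whatever the curvature of the boundary, if the width of the disk is less
than twice the length of every orthogonal--tangent chord. Their lengths are
controlled by the width, and for this conclusion the factor two is optimal when
$m\ge5$. Optimality follows from the construction of convex potential wells
with only four brake orbits below any prescribed length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine how many orthogonal geodesic chords a Riemannian
disk with strongly concave boundary must have. This question was raised by
Giamb\`o, Giannoni and Piccione in \cite{GGP15}, in connection with Seifert's
conjecture on brake orbits. It turns out that the estimate of \cite{GGP15}
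cannot be raised under its own hypotheses, because it is false. We give
counterexamples, and then a sharp condition under which the conjectured
estimate holds. We begin with the necessary definitions. Manifolds, metrics and
potentials are of class $C^\infty$.

\subsection{Geodesic chords in manifolds with boundary}
Let $(\Om,g)$ be a compact Riemannian manifold of dimension $m\ge2$, with
interior $\Omega$ and boundary $\partial\Omega$. We call it an
\emph{$m$--disk} if it is homeomorphic to the closed unit ball of $\R^m$.
Fix a small $r_0>0$ and a smooth function $r\ge0$ on $\Om$ which vanishes on
$\partial\Omega$ and equals the distance from $\partial\Omega$ on
$\{r\le r_0\}$. Then $\mathfrak n=\nabla r$ is the inward unit normal along
$\partial\Omega$. We write $\mathrm H^r$ for the Hessian of $r$, and $g_E$ for
the Euclidean metric.

\begin{defin}
$\Om$ is \emph{strongly concave} if $\mathrm H^r(v,v)>0$ for all
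$v\ne0$ tangent to $\partial\Omega$. It is \emph{strictly convex} if
$\mathrm H^r(v,v)<0$ for all such $v$.
\end{defin}

This is the notion of concavity used in \cite{GGP15}, where $\phi=-r$.

\begin{defin}
Let $\gamma:[a,b]\to\Om$ be a nonconstant geodesic with endpoints on
$\partial\Omega$.
\begin{itemize}
\item Suppose that $\gamma$ is orthogonal to $\partial\Omega$ at both
endpoints. It is an \emph{orthogonal geodesic chord} (\textbf{OGC}) if
$\gamma(\left]a,b\right[)\subset\Omega$, and a \emph{weak} one
(\textbf{WOGC}) otherwise.
\item $\gamma$ is an \emph{O--T chord} if it starts orthogonally to
$\partial\Omega$, arrives tangentially, and
$\gamma(\left]a,b\right[)\subset\Omega$.
\item $\gamma$ is \emph{special} if it is tangent to $\partial\Omega$ at one
endpoint, and tangent or orthogonal at the other.
\end{itemize}
Curves with different images are called \emph{geometrically distinct}.
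\end{defin}

Let us review the earlier work. Bos \cite{bos} proved that a convex $m$--disk
has at least $m$ distinct OGC's. He also gave a nonconvex plane region, of
triangular shape, with none. For strongly concave disks, the existence of one
OGC is stated in \cite{GGP10}. The main theorem of \cite{GGP15} states that
there are two, and the same paper conjectures that there are $m$.
In \cite{GGP18}, $m$ chords are obtained in disks without O--T chords.
Finally, \cite{GGP20} announces $m$ chords in every strongly concave disk
having an interior point through which no special geodesic passes.

Our main result is the following.

\begin{teo}\label{thm:main}
For every $m\ge2$ there are an open set $\Omega\subset\R^m$ with smooth
boundary, whose closure is diffeomorphic to the closed unit ball, and a metric
$g=e^{2u}g_E$, with $u\in C^\infty_c(\R^m)$, such that:
\begin{enumerate}
\item\label{m1} $\Om$ is strongly concave;
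\item\label{m2} $\Om$ contains no OGC and no WOGC;
\item\label{m3} some point of $\Omega$ lies on no special geodesic.
\end{enumerate}
The same holds for every metric sufficiently $C^1$--close to $g$ on $\Om$.
\end{teo}

\begin{rem}
Theorem~\ref{thm:main} disproves the conjecture of \cite{GGP15} in every
dimension. It also contradicts the main theorems of \cite{GGP10} and
\cite{GGP15} and, by \eqref{m3}, the statement of \cite{GGP20} recalled above.
Since the examples form an open set, these statements cannot be restored by
assuming that the metric is generic or real analytic.
\end{rem}

\subsection{A multiplicity result without concavity}
A \emph{family of chords} is a continuous map
$G:\partial\Omega\times\partial\Omega\to H^1([0,1],\Om)$ such that $G(A,B)$
joins $A$ to $B$, $G(A,A)$ is constant, and $G(B,A)(s)=G(A,B)(1-s)$.
Every $m$--disk has one, see \cite[Section~2]{GGP18}. Define the \emph{width}
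\[
\wid=\inf_G\ \max_{x\in\operatorname{Im}G}
\Big(\int_0^1g(\dot x,\dot x)\,\mathrm ds\Big)^{1/2},
\]
and let $\ell\in\left]0,+\infty\right]$ be the infimum of the lengths of the
O--T chords.

\begin{teo}\label{thm:mult}
Let $(\Om,g)$ be an $m$--disk, and suppose that $\wid<L<2\ell$. Then $\Om$ has
at least $m$ geometrically distinct OGC's of length less than $L$.

If $m\ge5$ and $2$ is replaced by any larger constant, this statement becomes
false, even for strongly concave disks.
\end{teo}

The case $\ell=+\infty$ is, for smooth data, the main theorem of \cite{GGP18}.
Our argument deduces it from Bos' theorem, with no use of nonsmooth critical
point theory.

\subsection{Brake orbits of Hamiltonian systems}
Consider the Hamiltonian $\frac12|p|^2+V(q)$ on $\R^{2m}$, that is, the
equation
\begin{equation}\label{eq:HS}
\ddot q=-\nabla V(q).
\end{equation}
A \emph{brake orbit} is a nonconstant solution with
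$\dot q(0)=\dot q(\tau)=0$ for some $\tau>0$. It is even about $0$ and $\tau$,
so $\dot q$ vanishes at all multiples of $\tau$. Solutions of energy $E$ are,
in $\{V<E\}$, reparameterized geodesics of the Jacobi metric $2(E-V)g_E$, and
their Jacobi length is $\int|\dot q|^2\,\mathrm dt$. The \emph{length} of a
brake orbit is this integral between two consecutive zeros of $\dot q$.

\begin{teo}\label{thm:brake}
Let $m\ge3$, and write $q=(x,y)\in\R^2\times\R^{m-2}$. There is
$W\in C^\infty_c(\R^m)$ with the following property. For every $L>4\pi$ and
every sufficiently small $\eps>0$, the strictly convex potential
\[
V_\eps(q)=2|x|^2+\tfrac12|y|^2+\eps W(q)
\]
has exactly four geometrically distinct brake orbits of energy $2$ and length
at most $L$.
\end{teo}

\subsection{On the Seifert conjecture}
Seifert \cite{seifert} proved that a regular potential well homeomorphic to an
$m$--disk contains a brake orbit, and conjectured that it contains $m$. This
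is known under pinching or nonresonance conditions \cite{BK,GZ,szulkin}, to
which the hypothesis of Theorem~\ref{thm:mult} is analogous, and in the even
convex case \cite{LZ}. Two brake orbits in general are claimed in
\cite{GGP15}, and the full conjecture in \cite{GGP20}. The latter claim is
quoted as established in \cite{beach,LX}.

We neither prove nor disprove these two claims. However, both are derived from
statements which Theorem~\ref{thm:main} contradicts, so they need new proofs.
Restricting to Jacobi metrics does not remove the difficulty when $m\ge5$.
Indeed, the wells of Theorem~\ref{thm:brake} have width at most $2\pi+o(1)$
(Subsection~\ref{sub:sharp}), and a minimax over deformations of families of
chords produces no length above the width. A fifth brake orbit, on the other
hand, must have length tending to infinity as $\eps\to0$.

\section{Main ideas of the proofs}

The second fundamental form of $\partial\Omega$ can be given either sign by a
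conformal change which is uniformly small, has bounded gradient, and is
supported in an arbitrarily thin layer along the boundary. A geodesic that
crosses the layer transversally is hardly deflected.

For Theorem~\ref{thm:main} we start from a Euclidean disk with no segment
orthogonal to the boundary at both ends (Section~\ref{sec:euclid}). It is an
$m$--dimensional version of Bos' triangular example. If we simply make it
concave by a thin layer, then geodesics may glide along the convex parts of
the boundary and turn by large angles, like the gliding rays of \cite{MS}.
To prevent this we thicken the layer on a sparse set of tiny balls. A gliding
geodesic soon meets one of them and is thrown off the boundary. It then falls
back transversally and leaves $\Om$. Thus \emph{all} geodesics in $\Om$ are
almost straight (Section~\ref{sec:concave}), and none is orthogonal to the
boundary at both ends.

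For Theorem~\ref{thm:mult} we use a layer of the opposite sign, and apply Bos'
theorem to the resulting convex disk. Theorem~\ref{thm:brake} is proved by the
classical averaging method (see \cite{moser,weinstein}). The $1:2$ resonance
reduces it to finding a function on the $2$--disk which has no critical point
and is even on the boundary circle.

\section{The geometric framework}

Let $\tilde g=e^{2u}g$. The geodesics of $\tilde g$, parameterized by
$g$--arc length, are the unit speed solutions of
\begin{equation}\label{eq:geo}
\Ddt\dot\gamma=(\nabla u)^\perp,\qquad\text{where }
X^\perp=X-g(X,\dot\gamma)\dot\gamma .
\end{equation}
For $v$ tangent to $\partial\Omega$, the $\tilde g$--Hessian of $r$ is
\begin{equation}\label{eq:hess}
\widetilde{\mathrm H}^r(v,v)=\mathrm H^r(v,v)+g(\nabla u,\mathfrak n)\,g(v,v).
\end{equation}
Its sign decides the concavity of $\Om$ for $\tilde g$, since this sign is the
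same for all defining functions of $\partial\Omega$ that are positive in
$\Omega$.

Fix $\kappa\ge1$ with $|\mathrm H^r(v,v)|\le\kappa\,g(v,v)$ on $\Om$, and set
\[
K=25\kappa .
\]
Fix also a smooth $\psi:\left[0,+\infty\right[\to[-1,0]$ with
$0\le\psi'\le1$, $\psi'=1$ on $[0,\frac12]$ and $\psi=0$ on
$\left[1,+\infty\right[$. For $0<\eps<r_0$ put $\psi_\eps=\eps\,\psi(r/\eps)$.
This function is supported in $\{r\le\eps\}$, and
\begin{equation}\label{eq:layer}
-\eps\le\psi_\eps\le0,\qquad \nabla\psi_\eps=\psi'(r/\eps)\nabla r,\qquad
|\nabla\psi_\eps|\le1 .
\end{equation}

Convergence of curves with variable domains is understood after affine
reparameterization. Unit speed curves in $\Om$ with uniformly bounded
curvature, and with lengths in a compact subset of $\left]0,+\infty\right[$,
subconverge in $C^1$ to a curve of class $C^{1,1}$.

\section{A Euclidean disk without orthogonal chords}\label{sec:euclid}

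We first describe how to replace the vertex of a cone by a thin oblique spike.
Let $d\ge2$, let $c,e\in\R^d$ be unit vectors with $\angle(c,e)=10^\circ$, and
let $C$ be the closed cone of vectors making an angle of at most $30^\circ$
with $c$. Then
\begin{equation}\label{eq:40}
\angle(v,e)\le40^\circ\qquad\text{for all }v\in C\setminus\{0\}.
\end{equation}

\begin{lem}\label{lem:spike}
There are a closed set $H\subset\R^d$ with smooth boundary, equal to $C$
outside a bounded set, and a compact set $B\subset\partial H$, such that:
\begin{itemize}
\item[(a)] $\langle\mathfrak n,e\rangle>0$ on $\partial H$;
\item[(b)] $\angle(\mathfrak n,e)\ge50^\circ$ on $\partial H\setminus B$;
\item[(c)] every half-line contained in $H$ with origin in $B$ makes an angle
of less than $1^\circ$ with $e$.
\end{itemize}
\end{lem}

\begin{proof}
Write points as $\xi+ze$ with $\xi\perp e$. Then $C=\{z\ge\varphi(\xi)\}$,
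where $\varphi$ is convex, positively homogeneous and smooth away from $0$.
By \eqref{eq:40}, $\varphi(\xi)\ge|\xi|$. The inward normals $e-\nabla\varphi$
of $C$ make an angle of $60^\circ$ with $c$, hence at least $50^\circ$ with
$e$. So $|\nabla\varphi|\ge\tan50^\circ$.

Choose a smooth nondecreasing $h:\left[0,+\infty\right[\to\R$, constant near
$0$, with
\[
h(\tfrac12)\le-100,\qquad h'(t)\ge1\ \text{ for }t\ge\tfrac12,\qquad
h(t)=t\ \text{ for }t\ge1 .
\]
Let $H=\{z\ge h(\varphi(\xi))\}$, and let $B$ be the part of $\partial H$
where $\varphi\le\frac12$. The inward normal of $H$ has direction
$e-h'(\varphi)\nabla\varphi$, which gives (a) and (b).

A half-line as in (c) starts at a point with $|\xi|\le\frac12$ and
$z\le-100$. Its direction lies in $C$, so it reaches $\{z=0\}$. There
$h(\varphi)\le0$, and so $|\xi|<1$. The tangent of its angle with $e$ is
therefore at most $0.015<\tan1^\circ$.
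\end{proof}

Now consider the solid cone
\[
\Kcal=\big\{(y,z)\in\R^{m-1}\times\R:\ 0\le z\le\sqrt3\,(1-|y|)\big\}.
\]
Every \emph{meridian plane}, i.e., every $2$--plane containing the $z$--axis,
cuts $\Kcal$ in an equilateral triangle. The \emph{singular} points of
$\partial\Kcal$ are the apex $(0,\sqrt3)$ and the points of the rim
$\{|y|=1,\,z=0\}$. The other points of $\partial\Kcal$ are \emph{regular}, and
their normal lines lie in meridian planes.

Near the apex, $\Kcal$ is a copy of $C$ with $d=m$. For small $\delta>0$,
replace it there by the corresponding copy of $\delta H$. In the half-plane of
the variables $(|y|,z)$, near $(1,0)$, $\Kcal$ is a copy of $C$ with $d=2$.
Replace this too by $\delta H$, in the same way in every meridian half-plane.
In both cases $c$ bisects an angle of the meridian triangle. Call
$\Om_\delta$ the resulting compact set. It has smooth boundary, and it agrees
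with $\Kcal$ outside an $O(\delta)$--neighborhood of the singular points.

The set $\Om_\delta$ is diffeomorphic to a ball. Indeed, deform $h$ linearly
into a smooth convex function which is constant near $0$ and equal to $t$ for
$t\ge1$. This gives a smooth isotopy from $\Om_\delta$ to a smooth convex
body.

Fix an interior point $x_0$ of $\Kcal$ which lies on no altitude of any
meridian triangle.

\begin{prop}\label{prop:euclid}
For small $\delta$, the disk $(\Om_\delta,g_E)$ has no OGC, no WOGC, and no
special geodesic through $x_0$.
\end{prop}

\begin{proof}
Suppose that, along a sequence $\delta\to0$, there are segments
$[p_\delta,q_\delta]\subset\Om_\delta$ with endpoints on the boundary and with
direction $v_\delta=\mathfrak n(p_\delta)=-\mathfrak n(q_\delta)$. We may
assume that $p_\delta\to p$, $q_\delta\to q$ and $v_\delta\to v$, with
$p,q\in\partial\Kcal$. If $p$ is on the rim, then $[p_\delta,q_\delta]$ lies in
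a meridian plane, by the rotational symmetry near the rim. In that case we
apply Lemma~\ref{lem:spike} in the meridian half-plane of $p_\delta$. Up to
exchanging the endpoints, there are three cases.

\emph{Case 1: $p=q$.} If $p$ is regular, the two normals have the same limit.
If $p$ is singular, they have positive scalar product with the same vector
$e$, by (a). In neither case can they be opposite.

\emph{Case 2: $p\ne q$, both regular.} Then $[p,q]$ lies in a meridian plane
and is orthogonal to two sides of an equilateral triangle, which is absurd.

\emph{Case 3: $p\ne q$, and $p$ is singular.} Since $[p,q]\subset\Kcal$, we
have $v\in C$. By \eqref{eq:40} and (b), $p_\delta\in\delta B$ for small
$\delta$. Rescaling by $1/\delta$ and passing to the limit, we obtain a
half-line in $H$ with origin in $B$ and direction $v$. By (c),
$9^\circ<\angle(v,c)<11^\circ$. So, in the meridian triangle containing
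$[p,q]$, the point $q$ is interior to the side opposite to $p$. It is a
regular point with normal $-c\ne-v$, a contradiction.

Suppose now that special segments pass through $x_0$ along a sequence
$\delta\to0$. They subconverge to a chord of $\Kcal$ through the interior
point $x_0$. Such a chord is not tangent to $\partial\Kcal$ at a regular
point, so one of its endpoints is singular. The other one is regular, because
a segment joining two singular points lies in $\partial\Kcal$. At this second
endpoint the chord must be orthogonal to $\partial\Kcal$. Hence it is an
altitude of a meridian triangle, against the choice of $x_0$.
\end{proof}

\section{Deformation to a strongly concave metric}\label{sec:concave}

\begin{prop}\label{prop:concave}
Let $\Omega\subset\R^m$ be a bounded open set with smooth boundary, and let
$0<\eta<\frac12$. There is $u\in C^\infty(\Om)$, with $|e^{2u}-1|<\eta$, such
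that $\Om$ is strongly concave for $e^{2u}g_E$, and every geodesic
$\gamma:[0,L]\to\Om$ of this metric, parameterized by Euclidean arc length,
satisfies
\begin{equation}\label{eq:straight}
|\dot\gamma(L)-\dot\gamma(0)|<\eta .
\end{equation}
\end{prop}

The proof takes up this section. The objects $r$, $\kappa$, $K$ and
$\psi_\eps$ refer to $g_E$. Set $L_*=2\operatorname{diam}\Omega+1$.

\begin{rem}\label{rem:short}
It suffices to check \eqref{eq:straight} for $L\le L_*$. Indeed, a geodesic of
length $L_*$ would then have endpoints at distance at least
$(1-\eta)L_*>\operatorname{diam}\Omega$, so no such geodesic exists.
\end{rem}

\subsection{Construction of the metric}
Choose $\theta>0$, and then $N\ge1$, so that
\begin{equation}\label{eq:const}
2\theta L_*+\frac{6KL_*}N<\frac\eta2,\qquad
18K+12KN<\frac{\theta N^2}2 .
\end{equation}
By Lemma~\ref{lem:forest} in the Appendix, there are $R>0$ and a set
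$P\subset\R^m$, with mutual distances at least $N+2$, such that every segment
of length $R$ passes within $\frac18$ of a point of $P$. Set $S=R+N+8$.
Let $\chi:\R^m\to[0,1]$ be smooth, with $|\nabla\chi|\le3$, supported in the
open unit balls centered on $P$, and equal to $1$ on the concentric balls of
radius $\frac12$.

For small $a>0$ and $\eps>0$, set
\[
b=a^{3/2},\qquad u_a(x)=K\chi(x/a)\,\psi_b(x),\qquad u=u_a+K\psi_\eps .
\]
We will fix $a$ first, and then $\eps$. \emph{All smallness conditions on $a$
below depend only on $\Omega$, $r$, $\eta$ and the constants already chosen.}
By \eqref{eq:layer},
\begin{equation}\label{eq:grad}
\nabla u_a=K\chi(x/a)\,\psi'(r/b)\,\nabla r+Y,\qquad |Y|\le3K\sqrt a\le1 .
\end{equation}
Both terms vanish outside the union $\mathcal B$ of the closed balls of radius
$a$ centered on $aP$. Moreover $|\nabla u_a|\le2K$, $|\nabla u|\le3K$ and
$|u|\le K(b+\eps)$. On $\partial\Omega$ we have
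$\langle\nabla u,\mathfrak n\rangle\ge K-1>\kappa$. So $\Om$ is strongly
concave by \eqref{eq:hess}, and only \eqref{eq:straight} remains to be proved.

\subsection{Limit curves}
Fix a small $a$, and suppose that \eqref{eq:straight} fails, along a sequence
$\eps\to0$, for geodesics $\gamma_\eps$ of length at most $L_*$. By
\eqref{eq:geo} we have $|\ddot\gamma_\eps|\le3K$, so these lengths are at least
$\eta/(3K)$. A subsequence converges in $C^1$ to a unit speed curve
$\gamma:[0,L]\to\Om$ of class $C^{1,1}$, with $L\le L_*$,
$|\ddot\gamma|\le3K$ and
\begin{equation}\label{eq:turn}
\int_0^L|\ddot\gamma|\,\mathrm dt\ge|\dot\gamma(L)-\dot\gamma(0)|\ge\eta .
\end{equation}
We may also assume that $K\psi'(r(\gamma_\eps)/\eps)$ has a weak$^*$ limit
$\lambda$ in $L^\infty$. Put
\[
\rho=r\circ\gamma,\qquad Z=\rho^{-1}(0),\qquad
k=-\mathrm H^r(\dot\gamma,\dot\gamma).
\]
Then $0\le\lambda\le K$, $\lambda=0$ a.e.\ outside $Z$, and
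\begin{equation}\label{eq:limit}
\ddot\gamma=(\nabla u_a+\lambda\nabla r)^\perp\quad\text{a.e.}
\end{equation}
We have $|k|\le\kappa$, and $k$ has a Lipschitz constant independent of $a$ and
$\gamma$. Since $\ddot\rho=-k+\langle\nabla r,\ddot\gamma\rangle$, formulas
\eqref{eq:grad} and \eqref{eq:limit} give
\begin{equation}\label{eq:rho}
\ddot\rho=-k+\big(\lambda+K\chi(\gamma/a)\,\psi'(\rho/b)\big)
(1-\dot\rho^2)+\sigma\quad\text{a.e.},
\end{equation}
where $|\sigma|\le3K\sqrt a\le1$, and $\sigma=0$ when
$\gamma\notin\mathcal B$. In particular $|\ddot\rho|\le4K$.

As $\rho\ge0$, we have $\dot\rho=0$ on $Z\cap\left]0,L\right[$, and hence
$\ddot\rho=0$ a.e.\ on $Z$. Therefore
\begin{equation}\label{eq:lambda}
\lambda\le k+3K\sqrt a\quad\text{a.e.\ on }Z .
\end{equation}

Call a connected component of $\gamma^{-1}(\mathcal B)$ a \emph{visit}.

\begin{lem}\label{lem:visits}
Every visit has length less than $3a$, and distinct visits are at distance at
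least $Na$.
\end{lem}

\begin{proof}
Let $|\gamma(t_1)-ap|\le a$ with $p\in P$, and set $d(t)=|\gamma(t)-ap|^2$. For
$|t-t_1|\le(N+3)a$ we have $\ddot d\ge2-6K(N+4)a\ge1$. In this time window,
$\{d\le a^2\}$ is thus an interval of length at most $2\sqrt2\,a<3a$. This
bounds the length of the visit and the time needed to return to the same ball.
The other balls are at distance at least $Na$ from this one.
\end{proof}

The next lemma is the key step. It says that $\gamma$ can touch the boundary in
an appreciably convex direction only just before its end.

\begin{lem}\label{lem:key}
If $t_0\in Z$ and $0<t_0<L-Sa$, then $k(t_0)\le2\theta$.
\end{lem}

\begin{proof}
Suppose that $k(t_0)>2\theta$, and let
$J=[t_0,t_0+Sa]\subset\left]0,L\right[$. Since $\rho(t_0)=\dot\rho(t_0)=0$ and
$a$ is small, on $J$ we have
\begin{equation}\label{eq:J}
k\ge\theta,\qquad|\dot\rho|\le4KSa\le\tfrac12,\qquad
\rho\le2KS^2a^2\le\tfrac b2 .
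\end{equation}
In particular $\psi'(\rho/b)=1$ on $J$. We make two observations.

\smallskip
(i) \emph{Let $I\subset J$ be a closed interval whose interior meets no visit.
If $\rho$ vanishes at a point of $I$, then it vanishes on $I$.}
Indeed, \eqref{eq:rho} gives $\ddot\rho=-k\le-\theta$ on $I\setminus Z$. A
component of $I\setminus Z$ would have an endpoint where $\rho=\dot\rho=0$, and
so $\rho$ would be negative on it.

\smallskip
(ii) \emph{If a visit $[\alpha,\beta]$ meets $Z\cap J$ and
$\beta\le t_0+(R+8)a$, then $\rho=0$ on $[\beta,\beta+Na]$.}
Indeed, Lemma~\ref{lem:visits} gives $\rho(\beta)\le18Ka^2$ and
$\dot\rho(\beta)\le12Ka$, and it shows that (i) applies to
$[\beta,\beta+Na]$. If $\rho$ had no zero there, then \eqref{eq:const} would
give
\[
\rho(\beta+Na)\le\big(18K+12KN-\tfrac12\theta N^2\big)a^2<0 .
\]

Starting from $t_0$ and using (i) and (ii) alternately, we find that $\rho$,
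and hence $\dot\rho$, vanishes at both endpoints of every visit contained in
$\left]t_0,t_0+(R+8)a\right]$.

On $[t_0+4a,t_0+(R+4)a]$, the curve $\gamma$ differs from its initial tangent
segment, which has length $Ra$, by at most $\frac32KR^2a^2\le\frac a8$. So
there are $t_1$ in this interval and $p\in P$ with
$|\gamma(t_1)-ap|\le\frac a4$. Thus $\chi(\gamma/a)=1$ on
$[t_1-\frac a4,t_1+\frac a4]$. The visit $[\alpha,\beta]$ containing $t_1$ lies
in $\left]t_0,t_0+(R+8)a\right]$. Integrating \eqref{eq:rho} over it and using
\eqref{eq:J}, we get
\[
0=\dot\rho(\beta)-\dot\rho(\alpha)\ge\tfrac34K\cdot\tfrac a2-3a(\kappa+1)
\ge\big(\tfrac{75}8-6\big)\kappa a>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:concave}]
By \eqref{eq:lambda} and Lemma~\ref{lem:key},
\[
\int_0^L\lambda\,\mathrm dt\le(2\theta+3K\sqrt a)L_*+KSa .
\]
By Lemma~\ref{lem:visits} there are at most $1+L_*/(Na)$ visits, so
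\[
\int_0^L|\nabla u_a(\gamma)|\,\mathrm dt\le6Ka+\frac{6KL_*}N .
\]
By \eqref{eq:limit} and \eqref{eq:const}, it follows that
\[
\int_0^L|\ddot\gamma|\,\mathrm dt\le\frac\eta2+3KL_*\sqrt a+K(S+6)a<\eta
\]
for $a$ small. This contradicts \eqref{eq:turn}. Hence, for this $a$,
\eqref{eq:straight} holds for all small $\eps$.
\end{proof}

\section{Proof of the main Theorem~\ref{thm:main}}

Fix $\Om=\Om_\delta$ and $x_0$ as in Proposition~\ref{prop:euclid}. Say that a
metric $g$ on $\Om$ is \emph{$\eta$--straight} if $\Vert g-g_E\Vert<\eta$
everywhere, in operator norm, and all its geodesics in $\Om$ satisfy
\eqref{eq:straight}.

We claim that, for small $\eta$, every $\eta$--straight metric has properties
\eqref{m2} and \eqref{m3}. Suppose that, along a sequence $\eta\to0$, such
metrics have an OGC or a WOGC, joining $p_\eta$ to $q_\eta$. We may assume that
$p_\eta\to p$ and $q_\eta\to q$, and that the unit tangent vectors converge
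uniformly to a constant vector $v$. In terms of the Euclidean normal,
$v=\mathfrak n(p)=-\mathfrak n(q)$. In particular $p\ne q$. So the curves
converge to a nontrivial segment in $\Om$, orthogonal to $\partial\Omega$ at
both ends. In the same way, special geodesics through $x_0$ would subconverge
to a special segment through $x_0$. Both conclusions contradict
Proposition~\ref{prop:euclid}, and the claim follows.

Fix such an $\eta<\frac12$. Proposition~\ref{prop:concave} gives an
$\eta$--straight metric $g=e^{2u}g_E$ satisfying \eqref{m1}. We extend $u$ to
an element of $C^\infty_c(\R^m)$.

It remains to prove stability. Strong concavity is a $C^1$--open condition on
the metric. So is $\eta$--straightness: if $g_j\to g$ in $C^1$, then
$g_j$--geodesics of Euclidean length at most $L_*$ which violate
\eqref{eq:straight} subconverge in $C^1$ to a $g$--geodesic which violates it,
and longer geodesics are covered by Remark~\ref{rem:short}.\qed

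\section{Existence of $m$ orthogonal geodesic chords}

We use Bos' theorem in the following form.

\begin{teo}[Bos \cite{bos}]\label{thm:bos}
A strictly convex $m$--disk of width less than $L$ has at least $m$
geometrically distinct OGC's of length less than $L$.
\end{teo}

The bound on the length comes from the Ljusternik--Schnirelman proof. The
chords are found at minimax levels of the energy over deformations of subsets
of an arbitrary family of chords, and no such level exceeds the maximum of the
energy on that family. The family and the bound are explicit in \cite{GGP18},
where they are called $\mathfrak C$ and $M_0$.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:mult}]
Let $g_\eps=e^{-2K\psi_\eps}g$. By \eqref{eq:hess} and \eqref{eq:layer},
$(\Om,g_\eps)$ is strictly convex and $g\le g_\eps\le e^{2K\eps}g$. For small
$\eps$ its width is less than $L$. By Theorem~\ref{thm:bos} it has $m$ distinct
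OGC's, whose $g$--lengths are less than $L$. It suffices to show that, for
small $\eps$, every such chord is also an OGC for $g$.

Let $\gamma_\eps:[0,T_\eps]\to\Om$ be such a chord, parameterized by
$g$--arc length. By \eqref{eq:geo}, the gradient lines of $r$ in
$\{r\le r_0\}$ are geodesics of both metrics, up to parameterization. So
$T_\eps\ge2r_0$, and $\gamma_\eps$ follows these lines on $[0,r_0]$ and on
$[T_\eps-r_0,T_\eps]$. If $r(\gamma_\eps)>\eps$ on $[r_0,T_\eps-r_0]$, then
$\gamma_\eps$ is an OGC for $g$.

Suppose that this inequality fails along a sequence $\eps\to0$. The curves have
$g$--curvature at most $K$, so they subconverge in $C^1$ to a curve
$\gamma:[0,T]\to\Om$ with $T\le L$. This curve is a $g$--geodesic wherever it
lies in $\Omega$, it is orthogonal to $\partial\Omega$ at its endpoints, and it
meets $\partial\Omega$ at some instant of $[r_0,T-r_0]$. Let $t_1\le t_2$ be
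the first and the last of these instants. Being a $C^1$ curve in $\Om$,
$\gamma$ is tangent to $\partial\Omega$ at $t_1$ and $t_2$. As in \cite{GGP18},
$\gamma|_{[0,t_1]}$ is then an O--T chord, and so is the reverse of
$\gamma|_{[t_2,T]}$. Hence $L\ge T\ge2\ell$, a contradiction.
\end{proof}

\section{Potential wells with four short brake orbits}

\subsection{A function on the disk}
Let $\mathbb D^2$ be the closed unit disk in $\R^2$.

\begin{lem}\label{lem:f}
There are an even polynomial $f_0$ and an odd polynomial $f_1$ on $\R^2$ such
that $f=f_0+(1-|x|^2)f_1$ satisfies:
\begin{itemize}
\item[(a)] $\mathrm df\ne0$ at every point of $\mathbb D^2$;
\item[(b)] $f|_{\partial\mathbb D^2}$ has exactly eight critical points, all
nondegenerate.
\end{itemize}
\end{lem}

\begin{proof}
It is enough to find a smooth $f$ which satisfies (a) and (b) and is even on
$\partial\mathbb D^2$. The odd part of $f$ is then divisible by $1-|x|^2$,
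which gives smooth $f_0$ and $f_1$. These can be approximated in $C^2$ by
polynomials of the same parity.

The function $F(s,t)=s\cos t$ has no critical point in $\{s>0\}$. Run
counterclockwise along the boundary of the rectangle $[1,2]\times[0,3\pi]$,
starting from $(2,0)$. The successive local extrema of $F$ have values
\[
2,\,-2,\,2,\,-2,\,1,\,-1 .
\]
In the region $s>0$, $\pi<t<2\pi$, use $(s,F)$ as coordinates; they range over
$|F|<s$. Replace the arc $\{s=2,\ |F|\le\frac32\}$ by the polygonal line with
vertices
\[
(s,F)=(2,-\tfrac32),\quad(7,1),\quad(\tfrac52,-1),\quad(2,\tfrac32).
\]
This line is simple and meets the rectangle only at its endpoints. We obtain a
Jordan curve along which $F$ is strictly monotone between eight extrema, with
values
\begin{equation}\label{eq:values}
2,\,-2,\,1,\,-1,\ \ 2,\,-2,\,1,\,-1 .
\end{equation}
Round off the corners by short convex arcs. This gives a smooth Jordan curve
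$\Gamma$ on which $F$ has exactly eight critical points, all nondegenerate.
The four extremal values that were attained at corners have changed slightly.
We restore them by adding to $F$ small multiples of fixed cutoff functions,
equal to $1$ near these corners. If the arcs are short enough, this creates no
critical point of $F|_\Gamma$, and none of $F$ in the closed region bounded by
$\Gamma$.

The two halves of \eqref{eq:values} coincide. Match each of the eight monotone
arcs of $\Gamma$ with the fourth next one, preserving the value of $F$. This
defines an involution of $\Gamma$ without fixed points, which is smooth also at
the critical points by the Morse Lemma. Choose a diffeomorphism
$\partial\mathbb D^2\to\Gamma$ conjugating $x\mapsto-x$ to this involution, and
extend it to a diffeomorphism $\Phi$ of $\mathbb D^2$ onto the region bounded by
$\Gamma$. Then $f=F\circ\Phi$ has the required properties.
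\end{proof}

\subsection{Proof of Theorem~\ref{thm:brake}}
Let $A=\operatorname{diag}(4,4,1,\dots,1)$, so that
$V_0(q)=\frac12\langle Aq,q\rangle$, and let
\[
\Sigma=V_0^{-1}(2)=\big\{|x|^2+\tfrac14|y|^2=1\big\}.
\]
For $\eps=0$, the solution starting at rest from $\xi=(x,y)$ is
$\cos(t\sqrt A)\xi=(x\cos2t,\,y\cos t)$. The average of a function $W$ is
\[
\overline W(\xi)=\frac1{2\pi}\int_0^{2\pi}W(x\cos2t,\,y\cos t)\,\mathrm dt .
\]
For even $d$, let $c_d>0$ be the mean value of $\cos^d$. A monomial $x^\alpha$
of even degree $d$ has average $c_dx^\alpha$. If $d$ is odd, then
$|y|^2x^\alpha$ has average $\frac12c_{d+1}|y|^2x^\alpha$, because
$\cos^2t=\frac12(1+\cos2t)$. So there is a polynomial $W$ with
$\overline W=f_0(x)+\frac14|y|^2f_1(x)$, and hence
\[
\overline W(x,y)=f(x)\quad\text{on }\Sigma .
\]
We cut $W$ off outside a neighborhood of $\{V_0\le2\}$.

Where $y\ne0$, the projection $\Sigma\ni(x,y)\mapsto x$ is a submersion. By
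Lemma~\ref{lem:f}(a), $\overline W|_\Sigma$ has no critical point there. Near
$y=0$, write $x=(1-\frac14|y|^2)^{1/2}\omega$ with
$\omega\in\partial\mathbb D^2$. Then
\[
\overline W|_\Sigma=f(\omega)-\tfrac18\langle\nabla f(\omega),\omega\rangle
|y|^2+O(|y|^4).
\]
At a critical point of $f|_{\partial\mathbb D^2}$ the coefficient of $|y|^2$ is
nonzero, again by (a). Thus $\overline W|_\Sigma$ has exactly eight critical
points, all nondegenerate.

Let $q(t;\xi,\eps)$ be the solution of \eqref{eq:HS} for $V_\eps$ which starts
at rest from $\xi$. For an integer $j\ge1$, set
\[
F_j(\xi,\mu,\eps)=-\frac1{2\pi j\eps}\,
\dot q\big(2\pi j(1+\eps\mu);\xi,\eps\big).
\]
Since $\dot q(2\pi j;\xi,0)=0$, this map extends smoothly to $\eps=0$. From
\[
\dot q(t)=-\sqrt A\sin(t\sqrt A)\xi
-\eps\int_0^t\cos\big((t-s)\sqrt A\big)\nabla W(q(s))\,\mathrm ds
\]
we obtain $F_j(\xi,\mu,0)=\mu A\xi+\nabla\overline W(\xi)$. So, at $\eps=0$,
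\begin{equation}\label{eq:system}
F_j(\xi,\mu,\eps)=0,\qquad V_\eps(\xi)=2
\end{equation}
is the Lagrange multiplier system of $\overline W|_\Sigma$. It has exactly
eight solutions $(\xi,\mu)$, all nondegenerate. Fix $j$ and a large $\mu_0$. By
compactness and the Implicit Function Theorem, for small $\eps$ the system
\eqref{eq:system} has exactly eight solutions with $|\mu|\le\mu_0$. A solution
for $j=1$ is a solution for every $j$, so these eight solutions do not depend
on $j$. They give eight distinct points $\xi_1(\eps),\dots,\xi_8(\eps)$, each a
rest point of a brake orbit.

A solution of energy $2$ for $V_0$ which is at rest at the instants $0$ and
$\tau>0$ satisfies
\begin{equation}\label{eq:unpert}
\tau\in\tfrac\pi2\Z,\qquad\int_0^\tau|\dot q|^2\,\mathrm dt=2\tau .
\end{equation}
Hence the orbits just found have length at most $4\pi+o(1)<L$.

Conversely, consider a brake orbit of energy $2$ and length at most $L$,
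starting from a rest point $\xi$. Let $\tau$ be the first positive zero of
$\dot q$. There are no equilibria of energy $2$. So, uniformly for small
$\eps$, $\tau$ is bounded away from $0$, and the integral of $|\dot q|^2$ over
any interval of length $1$ is bounded away from $0$. The latter fact bounds
$\tau$ from above in terms of $L$. By \eqref{eq:unpert} and compactness,
$4\tau=2\pi j+s$, where $j\ge1$ is bounded and $s\to0$ uniformly as
$\eps\to0$. Now
\[
0=\dot q(4\tau)=-sA\xi+O(s^2+\eps)
\]
gives $s=O(\eps)$. Thus $\xi$ solves \eqref{eq:system} with $j$ and $\mu$
bounded in terms of $L$, and for small $\eps$ it is one of the points
$\xi_i(\eps)$.

Finally, a brake orbit is determined by either of its rest points $q(0)$ and
$q(\tau)$. These are distinct, since otherwise $q(t)=q(\tau-t)$ and
$\dot q(\tau/2)=0$. The eight points therefore belong to exactly four
orbits.\qed

\subsection{Optimality in Theorem~\ref{thm:mult}}\label{sub:sharp}
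Let $m\ge5$ and $c>2$, and fix $L\in\left]2\pi,c\pi\right[$. We construct a
strongly concave $m$--disk with $\wid<L<c\ell$ which has at most four OGC's of
length less than $L$. The passage from a potential well to a concave disk is
that of \cite{seifert,GGP05}; we recall the argument.

Let $\eps>0$ be small. For $\xi\in V_\eps^{-1}(2)$ put
$\mathcal S(t,\xi)=\int_0^t|\dot q(s;\xi,\eps)|^2\,\mathrm ds$. Near $t=0$ this
is $t^3$ times a smooth positive function. So the solution $t_\delta(\xi)$ of
$\mathcal S=\delta$ is smooth in $(\delta^{1/3},\xi)$, and the map
$\xi\mapsto q(t_\delta(\xi);\xi,\eps)$ converges smoothly to the inclusion of
$V_\eps^{-1}(2)$ as $\delta\to0$. For small $\delta>0$ its image bounds a disk
$\Om_{\eps,\delta}\subset\{V_\eps<2\}$, which is convex in the Euclidean sense.
We give this disk the Jacobi metric.

On $\partial\Omega_{\eps,\delta}$, solutions of energy $2$ have speed $o(1)$ as
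$\delta\to0$, while their inward normal acceleration is bounded away from $0$.
The Euclidean curvature of this hypersurface stays bounded. Hence the disk is
strongly concave. The first variation formula gives
$\mathrm d\mathcal S=\langle\dot q,\mathrm dq\rangle$, so the solutions
starting at rest enter the disk orthogonally. Consequently every geodesic
leaving $\partial\Omega_{\eps,\delta}$ orthogonally is the continuation of such
a solution. An OGC thus extends to a brake orbit, longer by $2\delta$, and
distinct OGC's give distinct orbits. By Theorem~\ref{thm:brake}, for small
$\eps$ and $\delta$ there are at most four OGC's of length less than $L$.

Let now $\eps\to0$, with $\delta=\delta(\eps)\to0$ small enough. It remains to
show that $\limsup\wid\le2\pi$ and $\liminf\ell\ge\pi$.

The straight chords of $\Om_{\eps,\delta}$, parameterized proportionally to
Jacobi arc length, form a family of chords. In the variable $Q=\sqrt A\,q$, the
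Jacobi metric of $V_0$ is at most $(4-|Q|^2)|\mathrm dQ|^2$ on the ball
$|Q|\le2$. So these chords have length at most
$\int_{-2}^2\sqrt{4-s^2}\,\mathrm ds+o(1)=2\pi+o(1)$.

Next, take O--T chords of bounded length, and extend them backwards to
solutions $q_\eps:[0,\tau_\eps]\to\R^m$ starting at rest. As before,
$\tau_\eps$ is bounded. It is also bounded away from $0$, because
$\dot q_\eps(\tau_\eps)$ is tangent to $\partial\Omega_{\eps,\delta}$, whereas
for small times the velocity is almost parallel to $\nabla V_\eps$. Moreover
$\dot q_\eps(\tau_\eps)\to0$. A subsequence therefore converges to a solution
for $V_0$ which is at rest at $0$ and at some $\tau>0$. By \eqref{eq:unpert},
the lengths converge to $2\tau\ge\pi$. This completes the proof of
Theorem~\ref{thm:mult}.\qed

\appendix
\section{A sparse set close to all long segments}

Sets of the following kind are known as uniformly discrete dense forests, see
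\cite{SW}. We include a proof of the weak statement that we use.

\begin{lem}\label{lem:forest}
For every $D>0$ there are $R>0$ and a set $P\subset\R^m$, with mutual distances
at least $D$, such that every segment of length $R$ passes within $\frac18$ of
a point of $P$.
\end{lem}

\begin{proof}
Every point of $\R^m$ is within $\frac1{32}$ of the lattice
$\Lambda=\frac1{16m}\Z^m$. Let $n$ be a large integer. Select the classes of
$\Lambda/n\Z^m$ independently, each with probability $\frac12$. Let $P$ be the
set of selected points of $\Lambda$ having no other selected point at distance
less than $D$. Each point of $\Lambda$ belongs to $P$ with a probability
$\beta>0$ that does not depend on $n$. These events are independent for points
at mutual distance at least $2D$ in $\R^m/n\Z^m$.

Modulo $n\Z^m$, there are $O(n^{2m})$ segments with endpoints in $\Lambda$ and
length between $n/4$ and $n/3$. Within $\frac1{32}$ of each of them there are
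at least $\nu n$ points of $\Lambda$ at mutual distance at least $2D$ in
$\R^m/n\Z^m$, where $\nu=\nu(D)>0$. So the probability that one of these
segments fails to pass within $\frac1{32}$ of $P$ is
$O\big(n^{2m}(1-\beta)^{\nu n}\big)$. For large $n$ this is less than $1$, and
we fix a set $P$ for which no segment fails. Every segment of length $R=7n/24$
is pointwise within $\frac1{32}$ of one of the segments above, and the lemma
follows.
\end{proof}

\end{document}
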